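\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{nota}[teo]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title{Positive Rational 9-Periodic Sequences for the Lyness Recurrence: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gasull, Ma\~nosa and Xarles proved that the Lyness recurrence
$x_{n+2}=(a+x_{n+1})/x_n$ has positive rational solutions of prime period $9$
for a set of rational parameters $a$ that is dense in an explicit half-line
$[a_1,+\infty)$. We give a short proof of this theorem, for the same half-line,
which can be checked entirely by hand. The periodicity is read off from the
recurrence, and the parameters come from the multiples of one evident point on a
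cubic, the point lying over $a=\infty$.
\end{abstract}

\noindent{\sl 2020 Mathematics Subject Classification:} \texttt{39A20, 39A23, 11G05.}

\noindent{\sl Keywords:} Lyness recurrence, periodic orbits, rational points,
elliptic curves.

\section{Introduction and main result}

For $a>0$, the positive real solutions of the Lyness recurrence
\begin{equation}\label{lyness}
x_{n+2}=\frac{a+x_{n+1}}{x_n}
\end{equation}
are well understood thanks to Zeeman \cite{Z}, Beukers \& Cushman \cite{BC} and
Bastien \& Rogalski \cite{BR}. Periodic solutions are much scarcer when $a$ and
the initial conditions are required to be positive and rational. By \cite{BR},
their prime period must then be $1$, $5$ or $9$, and the first two cases are
easy to realize.

The positive initial conditions of prime period $9$ lie on the cubic
\begin{equation}\label{nine}
a(x+1)(y+1)(x+y+a)=(a-1)(a^2-a+1)xy,
\end{equation}
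and they exist only if $a>a_*\simeq5.41147413$, the largest root of
$a^3-6a^2+3a+1$; see \cite{BR,Z}. Zeeman conjectured that none of them is
rational. Gasull, Ma\~nosa \& Xarles disproved this in the following strong form
\cite[Theorem~2]{GMX}.

\begin{teo}\label{main}
Let $\mathcal A$ be the set of all $a\in\Q^+$ for which \eqref{lyness} has a
solution of prime period $9$ with $x_0,x_1\in\Q^+$, and let
$a_1\simeq5.41147624$ be the largest root of
\[
p(a)=a^3-\frac{2019}{529}a^2-\frac{777}{92}a-1.
\]
Then the closure of $\mathcal A$ contains $[a_1,+\infty)$. In particular,
$\mathcal A$ is infinite.
\end{teo}

The proof in \cite{GMX}, which is the only earlier one we know, starts from
\eqref{nine}, a condition obtained from the group law on the invariant curves of
the recurrence. Imposing $x+y=23/4$ gives a curve of genus one. This curve is
written as a quartic, translated, and converted by a general formula into a
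Weierstrass cubic whose coefficients involve numbers of up to thirteen digits. A
rational point is then found with MAGMA, and one must check that it has infinite
order and lies on the bounded real component.

We keep two ideas of \cite{GMX}: the line $x+y=23/4$, which is responsible for
the value of $a_1$, and the use of the density of the multiples of a point.
(Families of elliptic curves with $9$-torsion and positive rank, parametrized by
another elliptic curve, go back to Atkin \& Morain \cite{AM}.) The other steps
are simplified as follows.
\begin{itemize}
\item Period $9$ follows from a formula for $x_5$ that is symmetric in $x_0$ and
$x_1$. The group law on the invariant curves is not used.
\item One M\"obius substitution in $a$ gives a Weierstrass equation directly, in
factored form.
\item No point has to be searched for or located. We use the point over
$a=\infty$. It is an end of the arc that we want to fill, so it automatically
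lies on the right component, and the slope of its tangent shows that it has
infinite order.
\end{itemize}
The only results that we quote in the proof are the two textbook facts recalled
in Subsection~\ref{facts}.

Section~\ref{prelim} contains the periodicity criterion and these two facts.
Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Preliminary results}\label{prelim}

\subsection{Period 9 directly from the recurrence}

Consider the symmetric function
\[
K(x,y)=\frac{(x+y+1)(xy+x+y+a)}{xy}.
\]
It is the classical invariant $(x+1)(y+1)(x+y+a)/(xy)$ minus the constant $a-1$,
so the equation $aK=(a-1)^3$ is another way of writing \eqref{nine}. The
statement of the next lemma is therefore known \cite{BR,Z}. We give an
elementary proof.

\begin{lem}\label{period}
Let $a,x_0,x_1$ be positive, with $x_0\ne x_1$ and $aK(x_0,x_1)=(a-1)^3$. Then
the sequence generated by \eqref{lyness} has prime period $9$.
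\end{lem}

\begin{proof}
Extend the sequence to all $n\in\Z$; its terms are positive. Put $b=a-1$ and
$u_n=1+x_n+x_{n+1}$. By \eqref{lyness}, both $x_nu_{n+1}$ and $x_{n+1}u_{n-1}$
are equal to $x_nx_{n+1}+x_n+x_{n+1}+a$. Hence
\[
K(x_n,x_{n+1})=\frac{u_nu_{n+1}}{x_{n+1}}=\frac{u_{n-1}u_n}{x_n},
\]
so this number does not depend on $n$, and the hypothesis reads
$au_0u_1=b^3x_1$.

The recurrence also gives
\[
u_0=1+x_1+\frac{a+x_1}{x_2},\qquad x_1x_3=a+x_2,\qquad
x_1x_3x_5=x_1(a+x_4)=1+ax_1+\frac{a(1+x_1)}{x_2}.
\]
With $z=1+1/x_2$, it follows that
\[
x_1x_3x_5=u_0+bx_1z,\qquad x_1x_3(x_5+a)=b^2+au_1z.
\]
Since $au_0u_1=b^3x_1$, the second expression multiplied by $u_0$ equals the
first multiplied by $b^2$. Thus $u_0(x_5+a)=b^2x_5$, that is,
\begin{equation}\label{x5}
\frac{a}{x_5}=\frac{b^2}{1+x_0+x_1}-1.
\end{equation}
The reversed sequence $\{x_{1-n}\}_n$ also solves \eqref{lyness}, with the same
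value of $K$ and with $x_0$ and $x_1$ exchanged. Applying \eqref{x5} to it we get
$x_{-4}=x_5$. As $K$ is invariant, the same argument applies to every shift of
the sequence, so $x_{n-4}=x_{n+5}$ for all $n$.

If the prime period were $1$ or $3$, then $x_{-1}=x_2$. Subtracting
$x_1x_2=a+x_0$ from $x_0x_2=a+x_1$ would give $(x_0-x_1)(x_2+1)=0$, which is
false.
\end{proof}

\subsection{Two facts on elliptic curves}\label{facts}

Let $f\in\Z[X]$ be a monic cubic with distinct roots, and let $E$ be the elliptic
curve $Y^2=f(X)$.
\begin{itemize}
\item[(A)] Every affine point of finite order in $E(\Q)$ has integer coordinates.
This is part of the Nagell--Lutz theorem \cite[Ch.~II]{ST}.
\item[(B)] If $R\in E(\R)$ has infinite order, then the closure of its multiples
contains the connected component of $E(\R)$ through $R$. Indeed, the identity
component $E^0$ is a circle group of index at most $2$ in $E(\R)$
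\cite[Ch.~V, Cor.~2.3.1]{S}. So the even multiples of $R$ are dense in $E^0$, and
the odd ones are dense in $R+E^0$.
\end{itemize}

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $a>4$ and $x+y=23/4$. Since $4(a-1)^3-27a=(a-4)(2a+1)^2$, the condition
$aK(x,y)=(a-1)^3$ becomes
\[
xy=P(a):=\frac{27a(4a+23)}{4(a-4)(2a+1)^2}.
\]
As $P(a)>0$, any two real numbers with sum $23/4$ and product $P(a)$ are
positive. By Lemma~\ref{period}, a rational number $a>4$ therefore belongs to
$\mathcal A$ whenever the discriminant
\begin{equation}\label{disc}
D(a):=\frac{529}{16}-4P(a)=\frac{529\,p(a)}{4(a-4)(2a+1)^2}
\end{equation}
is the square of a nonzero rational number. Note that $a_1>4$, because $p(4)<0$,
and that $D>0$ on $(a_1,+\infty)$.

Now substitute $a=4-7488/X$. This maps the interval $(X_1,0)$, where
$X_1=-7488/(a_1-4)$, homeomorphically onto $(a_1,+\infty)$. From
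\[
a=\frac{4(X-1872)}{X},\qquad 4a+23=\frac{39(X-768)}{X},\qquad
2a+1=\frac{9(X-1664)}{X}
\]
and $7488=13\cdot576$ we obtain
\[
P(a)=-\frac{X(X-768)(X-1872)}{576(X-1664)^2},\qquad
D(a)=\frac{f(X)}{144(X-1664)^2},
\]
where
\[
f(X)=X(X-768)(X-1872)+69^2(X-1664)^2.
\]
So it suffices to prove that the abscissas of the rational points of
$E:Y^2=f(X)$ are dense in $(X_1,0)$.

Since $f(0)>0>f(1664)$, the monic cubic $f$ has three distinct real roots, and
$E$ is an elliptic curve. It contains the point $R=(0,\,69\cdot1664)$. The
tangent at $R$ has slope
\[
m=\frac{f'(0)}{2\cdot69\cdot1664}
=\frac{768\cdot1872}{2\cdot69\cdot1664}-69=\frac{144}{23}-69\notin\Z.
\]
The abscissa of $2R$ is $m^2$ minus the coefficient of $X^2$ in $f$, so it is not
an integer. By (A), the point $2R$, and hence $R$, has infinite order.

Finally, $f>0$ on $(X_1,0]$, so
\[
\big\{\big(X,\sqrt{f(X)}\,\big)\,:\,X_1<X\le0\big\}
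\]
is a connected arc of $E(\R)$ containing $R$. By (B), the multiples of $R$ are
dense in this arc. They are rational points, and their abscissas are dense in
$(X_1,0)$, as required.
\end{proof}

\begin{nota}
(i) The construction is explicit. Each multiple $(X,Y)$ of $R$ with $X<0$ gives a
positive rational solution of prime period $9$ through
\[
a=4-\frac{7488}{X},\qquad x_0=\frac{23}{8}+\frac{Y}{24(X-1664)},\qquad
x_1=\frac{23}{8}-\frac{Y}{24(X-1664)}.
\]
The point $R$ itself gives the degenerate values $a=\infty$ and
$(x_0,x_1)=(0,23/4)$.

(ii) On a general line $x+y+1=u$, the denominator of the product $xy$ is
$(a-1)^3-ua$. As observed in \cite{GMX}, the value $x+y=23/4$ makes this
denominator acquire a double root, which lowers the genus to one. Our curve $E$
is another model of the elliptic curve used there. Like that paper, we leave open
whether $\mathcal A$ meets the small interval $(a_*,a_1)$.
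\end{nota}

\end{document}
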